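\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assA}{Assumption 1A}
\newtheorem*{assB}{Assumption 1B}
\newtheorem*{assC}{Assumption 1C}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Exact Revenue Comparisons and Optimal Auctions\\with Ambiguity Averse Sellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller evaluates auctions by their worst expected revenue over a rearrangement invariant set of priors. For any number of bidders, we give necessary and sufficient conditions for one auction to beat another for every such set, and a sufficient condition that is strictly weaker than the single-crossing condition of Baik and Hwang (2022). Their ranking of four standard auctions then holds for every number of bidders and without their hazard rate assumption. The comparison they leave open for ambiguity averse bidders holds in every symmetric increasing equilibrium. When the priors may be correlated, we also optimize over all mechanisms that never pay a bidder. The optimal worst-case revenue is given by a weighted version of Myerson's formula. In the contamination model, under regularity conditions, the solution is explicit: the first-price auction with a reserve price is optimal exactly up to a threshold degree of ambiguity, beyond which the seller always sells and secures a positive revenue in every state.
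\end{abstract}

\section{Introduction}

Revenue equivalence (Myerson, 1981) makes a seller indifferent among the standard auctions, provided that she trusts the distribution of valuations and cares only about mean revenue. The tie has been broken by affiliation (Milgrom and Weber, 1982; Krishna and Morgan, 1997) and by the seller's risk aversion (Waehrer et al., 1998). Baik and Hwang (2022), henceforth BH, break it by ambiguity. Their seller has maxmin preferences (Gilboa and Schmeidler, 1989) and faces two bidders. Their main theorem ranks two auctions when the payment schedules cross once as functions of the competitor's type. It places the first-price auction above the second-price and all-pay auctions, and these two above the war of attrition. The comparison of the second-price auction with the war of attrition uses a hazard rate assumption, and is left open when bidders are also ambiguity averse.

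This paper asks exactly when two auctions can be ranked, and which mechanism stands at the top of the ranking. We allow any number of bidders throughout.

Theorem \ref{thm:exact} gives a necessary and sufficient condition for a ranking in each of the three domains of priors that BH consider. Theorem \ref{thm:cpc} extracts a test that can be applied one bidder at a time, the \emph{Cumulative Payment Condition}. It compares the payments collected on events where the competitors are weak, and it allows the schedules to cross any number of times. It contains the main theorem of BH as a special case.

Applying the test, Theorem \ref{thm:rank} establishes all four rankings of BH for every valuation distribution with a positive density and every reserve price. No hazard rate assumption is needed. Proposition \ref{prop:IIA} treats the remaining pair, which BH show numerically to be unranked. If priors are independent, the second-price and all-pay auctions are unranked for every distribution and every number of bidders. If priors may be correlated and a mild elasticity bound holds, the second-price auction wins once there are enough bidders. Proposition \ref{prop:bidders} supplies the missing comparison for ambiguity averse bidders.

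These rankings suggest that the first-price auction with a suitable reserve price might be optimal among all mechanisms that never pay a bidder. It is not. For priors that may be correlated, Theorem \ref{thm:opt} finds the optimal worst-case revenue, allowing asymmetric bidders and irregular distributions. The seller behaves as in Myerson's problem, except that payments by low types carry extra weight, and the weights are chosen against her. Proposition \ref{prop:contam} solves the contamination model in closed form. With three uniform bidders, the first-price auction is optimal if and only if the contamination is at most $1/5$. Once it reaches $2/3$, the seller optimally collects the sure revenue $1/3$.

The closest work besides BH is Bojko et al.\ (2024). They fix the allocation rule and find the nonnegative payment rule that minimizes every convex risk measure of revenue. Their payment rule is an ingredient of Theorem \ref{thm:opt}. We add a dual formula for its worst-case revenue, and use this formula to optimize the allocation rule.

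Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the comparison theorems. Section \ref{sec:four} ranks the four auctions, Section \ref{sec:opt} finds the optimal mechanism, and Section \ref{sec:ext} turns to ambiguity averse bidders. Section \ref{sec:disc} discusses the literature and what remains open.

\section{Model}\label{sec:model}

\subsection{Agents and preferences}

One object is offered to $n\ge2$ bidders. Bidder $i$ privately knows her valuation $\theta_i\in\Theta=[0,1]$. The \emph{reference belief} $P$ on $\Theta^n$ has a positive density, and $\E$ denotes expectation under $P$. Its marginals have distribution functions $F_i$ and densities $f_i$. Except in Section \ref{sec:ext}, bidders are risk neutral and hold the belief $P$. We write $\theta_{(1)}$ and $\theta_{(2)}$ for the highest and second-highest types.

An auction is described by integrable transfers $t_i:\Theta^n\to\mathbb R_+$, and its revenue is $T=\sum_it_i$. The seller has a set of priors $\Q$ that contains $P$ and consists of beliefs $Q\ll P$. Her \emph{worst-case revenue} is
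\[
\R(T):=\inf_{Q\in\Q}\E_Q[T].
\]
All sets and functions are measurable. Monotonicity is weak and refers to the componentwise order. A \emph{lower set} is a set whose indicator is decreasing.

\subsection{Rearrangement}

A belief $Q'$ is a \emph{rearrangement} of $Q$ if $dQ'/dP$ and $dQ/dP$ have the same distribution under $P$. Rearrangements of a marginal $Q_i$ are defined in the same way relative to $P_i$. We impose one of three assumptions.

\begin{assA}
$\Q$ contains every rearrangement of each of its members.
\end{assA}
\begin{assB}
All members of $\Q$ are product measures. If $Q_1\times\dots\times Q_n\in\Q$ and each $Q_i'$ is a rearrangement of $Q_i$, then $Q_1'\times\dots\times Q_n'\in\Q$.
\end{assB}
\begin{assC}
All members of $\Q$ are independent and identically distributed (IID). If $Q_1^n\in\Q$ and $Q_1'$ is a rearrangement of $Q_1$, then $(Q_1')^n\in\Q$.
\end{assC}

The first is Assumption 1A of BH. The other two are implied by the two cases of their Assumption 1B. Relative entropy neighborhoods (Hansen and Sargent, 2001) and bounds on the likelihood ratio satisfy 1A when imposed on the joint belief. They satisfy 1B or 1C when imposed on the marginals.

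\section{Main results}\label{sec:main}

Let $T^\uparrow$ be the quantile function of $T$ under $P$, and put $L_T(p):=\int_0^pT^\uparrow(s)\,ds$. This is the smallest value of $\E[T\one_D]$ over events $D$ of probability $p$.

\begin{theorem}\label{thm:exact}
Let $X$ and $Y$ be auctions.

\noindent(i) $\R(T^X)\ge\R(T^Y)$ for every $\Q$ satisfying Assumption 1A if and only if $L_{T^X}\ge L_{T^Y}$ on $[0,1]$.

\noindent(ii) Let $P$ be independent and let $T^X,T^Y$ be increasing. Then $\R(T^X)\ge\R(T^Y)$ for every $\Q$ satisfying Assumption 1B if and only if
\[
\E\big[(T^X-T^Y)\one\{\theta_1\le z_1,\dots,\theta_n\le z_n\}\big]\ge0\quad\text{for all }z\in\Theta^n.
\]

\noindent(iii) Let $P$ be IID and let $T^X,T^Y$ be increasing. Then $\R(T^X)\ge\R(T^Y)$ for every $\Q$ satisfying Assumption 1C if and only if $\E_Q[T^X]\ge\E_Q[T^Y]$ for every IID belief $Q$ with $dQ_1/dP_1$ decreasing.

\noindent The ``if'' parts of (ii) and (iii) do not require $T^Y$ to be increasing.
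\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Part (i) is the classical link between law invariant preferences and second-order stochastic dominance (Dana, 2005; Cerreia-Vioglio et al., 2012). Parts (ii) and (iii) are its counterparts for a seller who trusts independence. The next theorem verifies all three conditions at once.

\begin{theorem}\label{thm:cpc}
Suppose that $\Q$ satisfies Assumption 1A, 1B or 1C, and that $T^X$ is increasing. Assume the following.

\noindent\textbf{Cumulative Payment Condition (CPC).} For all $i$, almost all $\theta_i$, and all lower sets $D\subset\Theta^{n-1}$,
\[
\E\big[(t_i^X-t_i^Y)\one\{\theta_{-i}\in D\}\mid\theta_i\big]\ge0 .
\]
Then $\R(T^X)\ge\R(T^Y)$.
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Theorem 2 of BH assumes that $n=2$ and that both revenues are increasing and atomless. It further assumes that $t_i^X-t_i^Y$ is first nonnegative and then nonpositive in the competitor's type, and that its conditional mean is nonnegative. In that case the function
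\[
y\mapsto\E[(t_i^X-t_i^Y)\one\{\theta_{-i}\le y\}\mid\theta_i]
\]
starts at zero, rises, and then falls to a nonnegative value. So CPC holds, and their theorem follows. Intuitively, a pessimistic seller overweights weak competitors. An advantage of $X$ against very weak competitors can therefore pay for any later disadvantage, as long as the running total stays nonnegative.

\section{Comparison of the standard auctions}\label{sec:four}

Let $P$ be IID with marginal $F$. The highest competing type $M_i:=\max_{j\ne i}\theta_j$ has distribution $G:=F^{n-1}$. We compare the first-price auction (I), second-price auction (II), all-pay auction (A) and static war of attrition (W). In W, each participant pays the smaller of her own bid and the highest competing bid, or the minimum bid if she is alone. Fix $r\in[0,1)$. The minimum bid is $r$ in I and II and $rG(r)$ in A and W, so that exactly the types above $r$ participate. Define
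\[
m(y):=\int_0^y\max\{z,r\}\,dG(z),\qquad
\beta(y):=rG(r)+\int_r^{\max\{y,r\}}\frac{z\,dG(z)}{1-G(z)} .
\]
In the usual symmetric equilibria, types below $r$ pay nothing. Apart from ties, a type $\theta_i\ge r$ pays
\begin{align*}
t_i^I&=\frac{m(\theta_i)}{G(\theta_i)}\one\{M_i<\theta_i\}, & t_i^{II}&=\max\{M_i,r\}\one\{M_i<\theta_i\},\\
t_i^A&=m(\theta_i), & t_i^W&=\beta(\min\{\theta_i,M_i\}).
\end{align*}

\begin{theorem}\label{thm:rank}
For every $n$, $F$ and $r$, and every $\Q$ satisfying Assumption 1A, 1B or 1C,
\[
\R(T^I)\ge\R(T^{II})\ge\R(T^W)\quad\text{and}\quad\R(T^I)\ge\R(T^A)\ge\R(T^W).
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:rank}.\end{proof}

For $n=2$ and $r=0$, BH obtain $\R(T^{II})\ge\R(T^W)$ when $\theta f(\theta)/(1-F(\theta))$ is increasing or, more generally, when $\beta$ crosses the diagonal once. Single crossing can fail. For example, if $F$ has mass $0.9$ near $0.1$ and little mass between there and $0.5$, then $\beta$ rises above the diagonal and falls below it again. CPC is unaffected. The two auctions collect the same expected amount from each type, but W collects part of it when that type loses, which is when her competitors are strong.

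We now turn to the pair that Theorem \ref{thm:rank} omits.

\begin{proposition}\label{prop:IIA}
Let $r=0$.

\noindent(i) For every $n$ and $F$, each of II and A is strictly better than the other for some $\Q$ satisfying Assumption 1B. The same holds for Assumption 1C.

\noindent(ii) Suppose that $F(\theta)/\theta^{\alpha}$ is increasing for some $\alpha>0$, and that
\[
(n+1/\alpha)(n+1/\alpha-1)\le(2n-1)(n-1).
\]
Then $\R(T^{II})\ge\R(T^A)$ for every $\Q$ satisfying Assumption 1A. In particular, this holds whenever $F$ is convex and $n\ge4$.

\noindent(iii) If $F(\theta)=\theta^\alpha$ with $\alpha(n-1)^2<1$, then $\R(T^A)>\R(T^{II})$ for some $\Q$ satisfying Assumption 1A.
\end{proposition}
\begin{proof}See Appendix \ref{app:rank}.\end{proof}

\section{Relation to the optimal auction}\label{sec:opt}

Let $P$ be independent, with possibly different marginals. A mechanism consists of winning probabilities $x_i:\Theta^n\to[0,1]$ with $\sum_ix_i\le1$ and transfers $t_i\ge0$. Write $\bar x_i:=\E[x_i\mid\theta_i]$ and $m_i:=\E[t_i\mid\theta_i]$. The mechanism is \emph{feasible} if it is Bayesian incentive compatible and interim individually rational under $P$. Nonnegative transfers and individual rationality force $m_i(0)=0$. By Myerson (1981), feasibility is therefore equivalent to
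\begin{equation}\label{eq:env}
\bar x_i\text{ is increasing}\quad\text{and}\quad m_i(\theta_i)=\theta_i\bar x_i(\theta_i)-\int_0^{\theta_i}\bar x_i(z)\,dz .
\end{equation}
Let $V$ be the supremum of $\R(T)$ over feasible mechanisms. The restriction $t_i\ge0$ is what makes ambiguity matter here. A seller who may pay bidders can make Myerson's revenue certain (Es\H{o} and Fut\'o, 1999; Bose et al., 2006).

\subsection{The optimal worst-case revenue}

Let $\overline\Q$ be the set of beliefs $Q\ll P$ such that $\E_Q[S]\ge\R(S)$ for all bounded $S\ge0$. This is the closed convex hull of $\Q$. Let $\W$ be the set of profiles $w=(w_1,\dots,w_n)$ of bounded decreasing functions $w_i:\Theta\to\mathbb R_+$ such that
\[
\min_iw_i(\theta_i)\ge\frac{dQ}{dP}(\theta)\quad\text{almost everywhere, for some }Q\in\overline\Q .
\]
For $w\in\W$, define the \emph{weighted virtual value}
\[
\varphi_i^w(\theta_i):=\theta_iw_i(\theta_i)-\frac1{f_i(\theta_i)}\int_{\theta_i}^1w_i\,dF_i .
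\]
Its ironed version $\bar\varphi_i^w(\theta_i)$ is the slope, at $u=F_i(\theta_i)$, of the greatest convex minorant of $u\mapsto\int_0^u\varphi_i^w(F_i^{-1}(s))\,ds$.

We call $t$ a \emph{highest-bid rule} if there are bounded increasing functions $b_i$ such that, almost surely, $T=\max_ib_i(\theta_i)$ and $t_i=0$ whenever $b_i(\theta_i)<T$. The first-price auction is an example. In general, the bidder who pays need not be the one who receives the object.

\begin{theorem}\label{thm:opt}
Suppose that $P$ is independent and $\Q$ satisfies Assumption 1A. Then
\[
V=\inf_{w\in\W}\E\big[\max\{0,\bar\varphi_1^w(\theta_1),\dots,\bar\varphi_n^w(\theta_n)\}\big],
\]
and $V$ is attained by a feasible mechanism with a highest-bid rule.
\end{theorem}
\begin{proof}See Appendix \ref{app:opt}.\end{proof}

When $\Q=\{P\}$, the infimum is attained at $w\equiv1$ and we recover Myerson's formula. To see where the weights come from, fix a prior $Q$. Bidder $i$ cares only about her expected payment under $P$, so the seller would charge her at the competitor profiles where $dQ/dP$ is largest. That largest value is the weight $w_i(\theta_i)$. Given the weights, the most the likelihood ratio can be is $\min_iw_i(\theta_i)$.

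\begin{remark}
Assumption 1C cannot replace 1A in Theorem \ref{thm:opt}'s underlying comparison of payment rules (Lemma \ref{lem:pay} below). Take two uniform bidders, the efficient allocation, and the IID priors with $|dQ_1/dP_1-1|\le\varepsilon$. For bounded symmetric $T$,
\[
\R(T)=\E[T]-2\varepsilon\min_c\E\big|\E[T\mid\theta_1]-c\big|+O(\varepsilon^2).
\]
The first-price auction has $\E[T\mid\theta_1]=(1+\theta_1^2)/4$, so the minimum over $c$ is $1/16$. The transfers $t_i=\theta_i^2(1-\theta_j)$ have the same interim means, and $c=1/3$ gives $4/81<1/16$. They beat the first-price auction for small $\varepsilon$.
\end{remark}

\subsection{The contamination model}

Fix $\eta\in[0,1)$ and let $\Q=\{(1-\eta)P+\eta Q':Q'\ll P\}$, so that
\[
\R(T)=(1-\eta)\E[T]+\eta\essinf T .
\]
Let $P$ be IID, with $f$ continuous and positive on $(0,1]$. Assume that $\varphi(\theta):=\theta-(1-F(\theta))/f(\theta)$ is strictly increasing and that $\theta^2f(\theta)$ is increasing. Let $r^*$ be Myerson's reserve price, the zero of $\varphi$. Write $z\vee a:=\max\{z,a\}$. For $a\in[r^*,1]$, define
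\[
\Gamma_a(\theta):=\frac1\theta\int_\theta^1\varphi(z\vee a)\,dF(z),\qquad K(a):=n\int_0^1\Gamma_a\,dG .
\]
If $\int_0^1dG(\theta)/\theta=\infty$, then $K\equiv\infty$. Otherwise $K$ is finite, continuous and strictly increasing. Put $\eta_0:=1-1/K(r^*)$ and $\eta_1:=1-1/K(1)$.

\begin{proposition}\label{prop:contam}
(i) If $\eta\le\eta_0$, the first-price auction with reserve price $r^*$ is optimal.

\noindent(ii) If $\eta>\eta_0$, let $a$ solve $(1-\eta)K(a)=1$ when $\eta<\eta_1$, and let $a=1$ otherwise. Then
\[
V=\frac{\E[\varphi(\theta_{(1)}\vee a)]}{K(a)} .
\]
An optimal mechanism always sells, and only the highest type pays. Its interim allocation is
\[
\bar x(\theta)=\begin{cases}\tau\int_0^\theta dG(z)/z&\text{if }\theta\le a,\\ G(\theta)&\text{if }\theta>a,\end{cases}
\qquad\text{where}\quad\tau:=\frac1{\E[1/\theta_{(2)}\mid\theta_{(1)}\le a]} .
\]
Its revenue is at least $\tau$, and equals $\tau$ when $\theta_{(1)}\le a$. Each of the four standard auctions, with any reserve price, is strictly worse.

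\noindent(iii) If $\eta\ge\eta_1$, then $V=1/\E[1/\theta_{(2)}]$, the harmonic mean of the second-highest valuation.
\end{proposition}
\begin{proof}See Appendix \ref{app:contam}.\end{proof}

A low type is rarely the highest, so she can be charged $\tau$ on that event even if her valuation is far below $\tau$. She is compensated by sometimes receiving the object when someone else pays.

\begin{example}
Let $F$ be uniform. For $n=2$ we have $K\equiv\infty$, so the first-price auction with reserve price $1/2$ is optimal for every $\eta<1$. For $n\ge3$,
\[
K(a)=1+\frac{2a^n}{n-2},\qquad\tau=\frac{a(n-2)}n,\qquad\eta_1=\frac2n .
\]
For $n=3$ this gives $\eta_0=1/5$ and $\eta_1=2/3$. At $\eta=2/3$ the optimum is $1/3$, while the best first-price auction yields $17/96$.
\end{example}

\section{Extension: ambiguity averse bidders}\label{sec:ext}

Return to Section \ref{sec:four} with $r=0$. Suppose each bidder maximizes her minimum expected payoff over a set $\Q^B$ of beliefs about $\theta_{-i}$. These beliefs are absolutely continuous with respect to $P_{-i}$, and $\Q^B$ is closed under rearrangement. As in BH, the minima are assumed to be attained. Ties are broken uniformly. Truthful bidding remains dominant in II.

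For $n=2$, Corollary 1 of BH extends three of their four rankings to this setting. They leave the fourth open because the equilibrium of W is hard to characterize. A bound on the equilibrium turns out to be enough.

\begin{proposition}\label{prop:bidders}
Every symmetric increasing equilibrium $b$ of the war of attrition satisfies $b(\theta)\le\beta(\theta)$ for all $\theta<1$. In every such equilibrium, $\R(T^{II})\ge\R(T^W)$ for every $\Q$ satisfying Assumption 1A, 1B or 1C.
\end{proposition}
\begin{proof}See Appendix \ref{app:bidders}.\end{proof}

A pessimistic bidder overweights strong competitors. She therefore thinks it less likely that staying a little longer will win the object, and she quits earlier. The proposition allows pooling, so $b$ need not be strictly increasing.

\section{Discussion}\label{sec:disc}

\subsection{Related literature}

\noindent\emph{Auctions with ambiguity.} The model, and the idea of testing auctions on priors with decreasing likelihood ratios, are due to BH. They in turn generalize a comparison of Lo (1998). Bose et al.\ (2006) find optimal mechanisms when transfers may be negative. Baik and Hwang (2021) restrict transfers as we do, but study ambiguity averse bidders facing an ambiguity neutral seller.

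\medskip
\noindent\emph{Risk averse sellers.} Waehrer et al.\ (1998) show that the first-price auction has the least risky revenue when losers do not pay. Bojko et al.\ (2024) extend this to all nonnegative payment rules for IID bidders. Under Assumption 1A, the two inequalities in Theorem \ref{thm:rank} that involve the first-price auction thus also follow from their result and Theorem \ref{thm:exact}(i). They also characterize the risk minimizing payments for asymmetric bidders, and prove existence by a fixed-point argument. Parts (i) and (ii) of Lemma \ref{lem:pay} are in substance theirs, and we include a short proof by least squares. Sundararajan and Yan (2010) let the allocation vary and obtain approximately optimal mechanisms. To our knowledge, the formula in Theorem \ref{thm:opt} and the solution in Proposition \ref{prop:contam} are new.

\subsection{Conclusion}

Worst-case revenue comparisons depend on cumulative payments, and the number of crossings is irrelevant. This yields the rankings of BH for any number of bidders and without a hazard rate assumption. The first-price auction heads these rankings, but a sufficiently ambiguity averse seller can gain by changing the allocation, even if she never pays a bidder.

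Three questions remain. We have not found the optimal mechanism under Assumption 1B or 1C. Outside the cases of Proposition \ref{prop:IIA}, the comparison of II and A must be made by evaluating the criterion of Theorem \ref{thm:exact}. Finally, Proposition \ref{prop:bidders} does not assert that an increasing equilibrium exists.

\appendix
\bigskip
\noindent{\Large\textbf{Appendix}}

\section{Rearrangement inequalities}\label{app:re}

Let $S\ge0$ be integrable and let $q$ be a probability density, both on an atomless probability space. Put $q^\downarrow(p):=q^\uparrow(1-p)$. We use three standard facts (F\"ollmer and Schied, 2016, Appendix A.3).
\begin{itemize}
\item[(R1)] There is a uniform random variable $U$ with $S=S^\uparrow(U)$ almost surely.
\item[(R2)] (Hardy--Littlewood.) If $S$ is an increasing function of a uniform variable $U$, then $q^\downarrow(U)$ is a rearrangement of $q$, and $\E[Sq^\downarrow(U)]=\int_0^1S^\uparrow q^\downarrow\le\E[Sq]$.
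\item[(R3)] $L_S(p)=\sup_c\{cp-\E(c-S)^+\}$.
\end{itemize}
Under Assumption 1A, (R1), (R2) and the identity $q^\downarrow=\int_0^\infty\one\{q^\downarrow>s\}\,ds$ give
\begin{equation}\label{eq:kus}
\R(S)=\inf_{Q\in\Q}\int_0^\infty L_S\big(P\{dQ/dP>s\}\big)\,ds .
\end{equation}

\begin{lemma}\label{lem:test}
Under Assumption 1A, each of the following implies $\R(S)\ge\R(S')$.

\noindent(i) $S$ is a conditional expectation of $S'$.

\noindent(ii) $\E[S\one\{S<c\}]\ge\E[S'\one\{S<c\}]$ for all $c$.
\end{lemma}
\begin{proof}
By (R3) and \eqref{eq:kus}, it suffices to show that $\E(c-S)^+\le\E(c-S')^+$ for all $c$. In case (i) this is Jensen's inequality. In case (ii),
\[
\E(c-S)^+=\E[(c-S)\one\{S<c\}]\le\E[(c-S')\one\{S<c\}]\le\E(c-S')^+.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:cpc}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\textbf{(i)} Sufficiency follows from \eqref{eq:kus}. For necessity, fix $p>0$ and take $\Q=\{Q:dQ/dP\le1/p\}$. Then $\R(T)=L_T(p)/p$.

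\medskip\noindent\textbf{Sufficiency in (ii) and (iii).} Let $Q\in\Q$ have marginal likelihood ratios $q_i$. Let $Q_i^*$ have likelihood ratio $q_i^*:=q_i^\downarrow\circ F_i$. Then $Q^*:=\prod_iQ_i^*$ belongs to $\Q$, and
\[
Q_i^*([0,z])=\int_0^{F_i(z)}q_i^\downarrow\ge Q_i([0,z])\quad\text{for all }z.
\]
So each $Q_i^*$ is stochastically smaller than $Q_i$, and $\E_Q[T^X]\ge\E_{Q^*}[T^X]$ because $T^X$ is increasing.

Next, $\E_{Q^*}[T^X]\ge\E_{Q^*}[T^Y]$. In (iii) this is the hypothesis. In (ii) it holds because
\[
\frac{dQ^*}{dP}(\theta)=\int_{\mathbb R_+^n}\prod_i\one\{q_i^*(\theta_i)>s_i\}\,ds,
\]
and each integrand is almost everywhere the indicator of a box $\{\theta\le z\}$. Hence $\E_Q[T^X]\ge\R(T^Y)$ for every $Q\in\Q$.

\medskip\noindent\textbf{Necessity in (ii).} Fix $z$ with all $z_i>0$. Let $\Q$ consist of the product beliefs with $q_i\le1/F_i(z_i)$. The stochastically smallest such marginal is $P_i(\cdot\mid[0,z_i])$. So $\R(T)=\E[T\mid\theta\le z]$ for every increasing $T$.

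\medskip\noindent\textbf{Necessity in (iii).} Given $Q_1$ with a decreasing likelihood ratio, let $\Q$ consist of $P$ and the $n$-th powers of all rearrangements of $Q_1$. The belief $Q_1$ is stochastically smaller than $P_1$ and than each of its own rearrangements. So $\R(T)=\E_{Q_1^n}[T]$ for every increasing $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpc}]
Let $E\subset\Theta^n$ be a lower set. Its section at any $\theta_i$ is a lower set. Integrating CPC over $\theta_i$ and summing over $i$ gives $\E[T^X\one_E]\ge\E[T^Y\one_E]$.

Under 1A, take $E=\{T^X<c\}$ and apply Lemma \ref{lem:test}(ii). Under 1B, take $E$ to be a box and apply Theorem \ref{thm:exact}(ii). Under 1C, let $dQ/dP$ be decreasing, take $E=\{dQ/dP>s\}$, integrate over $s$, and apply Theorem \ref{thm:exact}(iii).
\end{proof}

\section{Proofs of Theorem \ref{thm:rank} and Proposition \ref{prop:IIA}}\label{app:rank}

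\begin{proof}[Proof of Theorem \ref{thm:rank}]
The function $m(y)/G(y)=\E[\max\{M_i,r\}\mid M_i\le y]$ is increasing. Hence $T^I$, $T^{II}$ and $T^A$ are increasing, and it remains to verify CPC.

\medskip\noindent\textbf{Step 1.} \emph{It suffices to check CPC on the sets $\{M_i\le y\}$.}

The vector $\xi:=(F(\theta_j)/F(M_i))_{j\ne i}$ is independent of $M_i$. So for a lower set $D$, the function
\[
k(y):=P(\theta_{-i}\in D\mid M_i=y)=P\big((F^{-1}(F(y)\xi_j))_{j\ne i}\in D\big)
\]
is decreasing. The difference $d$ between any two of the four transfers depends only on $(\theta_i,M_i)$. Therefore
\[
\E[d\,\one\{\theta_{-i}\in D\}\mid\theta_i]=\int_0^1\E[d\,\one\{k(M_i)>s\}\mid\theta_i]\,ds ,
\]
and each event $\{k(M_i)>s\}$ has the form $\{M_i\le y\}$ up to a null set.

\medskip\noindent\textbf{Step 2.} \emph{The four comparisons.}

Fix $\theta\in(r,1)$. Let $C^X(y):=\E[t_i^X\one\{M_i\le y\}\mid\theta_i=\theta]$ and $s:=\min\{y,\theta\}$. Then
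\[
C^I(y)=\frac{m(\theta)}{G(\theta)}G(s),\qquad C^{II}(y)=m(s),\qquad C^A(y)=m(\theta)G(y).
\]
We have $C^I\ge C^{II}$ because $m/G$ is increasing. We have $C^I\ge C^A$ because $G(s)\ge G(\theta)G(y)$.

For $z\in[r,1)$,
\[
\E[\beta(\min\{z,M_i\})]=rG(r)+\int_r^z(1-G)\,d\beta=m(z).
\]
Thus $t_i^W$ has conditional mean $m(\theta)$. It is increasing in $M_i$, so $C^W(y)\le m(\theta)G(y)=C^A(y)$. The same identity with $z=s$ gives, for $y\ge r$,
\[
C^W(y)=m(s)-\beta(s)(1-G(y))\le C^{II}(y).
\]
Finally, for $y<r$ we have $C^W(y)=rG(r)G(y)\le rG(y)=C^{II}(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IIA}]
Let $\mu:=\E[T^{II}]=\E[T^A]>0$. In II only the highest type pays, so
\begin{equation}\label{eq:box}
\E[T^A\one\{\theta_{(1)}\le z\}]=G(z)\,n\!\int_0^zm\,dF=G(z)\,\E[T^{II}\one\{\theta_{(1)}\le z\}].
\end{equation}

\noindent\textbf{(i)} By Theorem \ref{thm:exact}(ii)--(iii) and its proof, it suffices to find IID beliefs with decreasing likelihood ratios that strictly favor each auction. By \eqref{eq:box}, the marginal $P_1(\cdot\mid[0,z])$ with $0<z<1$ strictly favors II. Under the marginal $(1-\delta)P_1(\cdot\mid[0,\delta^2])+\delta P_1$, the expected revenue is at least $\delta\mu$ in A and at most $\delta^2+\binom n2\delta^2$ in II. For small $\delta$ this strictly favors A.

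\medskip\noindent\textbf{(ii)} By Theorem \ref{thm:exact}(i), it suffices to show that
\[
L_{T^A}(p)\le p^{2-1/n}\mu\le L_{T^{II}}(p)\quad\text{for }p\in(0,1).
\]
For the first inequality, take $F(z)^n=p$ in \eqref{eq:box}. Then $G(z)=p^{1-1/n}$, and $\E[T^{II}\mid\theta_{(1)}\le z]\le\mu$ because $T^{II}$ is increasing.

For the second, let $k:=1/\alpha$. For real $N\ge2$, let
\[
\Psi_N(y):=y^{N-1}\big(1+(N-1)(1-y)\big),
\]
the distribution function with density $N(N-1)y^{N-2}(1-y)$. The variable $U:=F(\theta_{(2)})$ has distribution $\Psi_n$, and $T^{II}=F^{-1}(U)$. Reweighting $\Psi_n$ by $u^k$ and normalizing gives $\Psi_{n+k}$. Since $F^{-1}(u)/u^k$ is decreasing, reweighting by $F^{-1}(u)$ instead gives a stochastically smaller distribution. So for $p=\Psi_n(y)$,
\[
L_{T^{II}}(p)=\E[F^{-1}(U)\one\{U\le y\}]\ge\mu\,\Psi_{n+k}(y).
\]
Moreover,
\[
-\log\Psi_N(y)=N(N-1)\int_y^1\frac{1-s}{s\,(1+(N-1)(1-s))}\,ds,
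\]
and the integral decreases in $N$. By hypothesis, $(n+k)(n+k-1)\le(2-1/n)\,n(n-1)$. Hence $\Psi_{n+k}(y)\ge p^{2-1/n}$. If $F$ is convex we may take $\alpha=1$, and the hypothesis becomes $n^2-4n+1\ge0$.

\medskip\noindent\textbf{(iii)} Here $T^A\le nm(1)=n\alpha(n-1)/(1+\alpha(n-1))<1$, while the quantiles of $T^{II}$ tend to $1$. Since $L_T(p)=\mu-\int_p^1T^\uparrow$ for both auctions, $L_{T^A}(p)>L_{T^{II}}(p)$ for $p<1$ close to $1$. Now apply Theorem \ref{thm:exact}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

\begin{lemma}\label{lem:pay}
Let $P$ be independent, let $\Q$ satisfy Assumption 1A, and let $m_i:\Theta\to[0,1]$ be increasing.

\noindent(i) There is a highest-bid rule $t\ge0$ with $\E[t_i\mid\theta_i]=m_i$ for all $i$.

\noindent(ii) Every $t'\ge0$ with the same interim payments has $\R(T')\le\R(T)$.

\noindent(iii) $\R(T)=\inf_{w\in\W}\sum_i\int m_iw_i\,dF_i$.
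\end{lemma}

\begin{proof}
\textbf{(i)} Consider the profiles $t\in L^2(P)^n$ with $t_i\ge0$ and $\E[t_i\mid\theta_i]=m_i$. They form a closed convex set, which contains $t_i=m_i$. On this set $\E[T^2]$ is convex and continuous, and it is at least $\sum_i\E[t_i^2]$. By weak compactness it has a minimizer $t$. Define
\[
b_i(\theta_i):=\essinf_{\theta_{-i}}T(\theta_i,\theta_{-i}),
\]
so that $0\le b_i\le T$ almost surely.

\smallskip\noindent\emph{Only highest bidders pay.} Fix $i$ and $\varepsilon,\delta>0$. Let $D:=\{T<b_i+\varepsilon\}$ and $\pi(\theta_i):=P(D\mid\theta_i)$, which is positive almost everywhere. On the event $B:=\{\pi\ge\delta\}$, replace $t_i$ by $m_i\one_D/\pi$. The new profile is admissible, so the first-order condition at $t$ gives
\[
\E[Tt_i\one_B]\le\E[Tm_i\one_D\one_B/\pi]\le\E[(b_i+\varepsilon)m_i\one_B]=\E[(b_i+\varepsilon)t_i\one_B].
\]
Letting $\delta\to0$ and then $\varepsilon\to0$ yields $t_i(T-b_i)=0$ almost surely. Whenever $T>0$, some $t_i$ is positive. Hence $T=\max_ib_i$ almost surely.

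\smallskip\noindent\emph{The bids are increasing and bounded.} Let $H$ be the distribution function of $B_i:=\max_{j\ne i}b_j(\theta_j)$. Bidder $i$ pays $b_i$ if $b_i>B_i$, at most $b_i$ if $b_i=B_i$, and nothing otherwise. So on a set of types of full measure,
\[
b_iH(b_i-)\le m_i\le b_iH(b_i)\qquad\text{and}\qquad b_i\ge\essinf B_i ,
\]
where the last inequality follows from the definition of $b_i$ and $T\ge B_i$. Suppose two types in this set have bids $c=b_i(\theta)>c'=b_i(\theta')$. Then $H(c-)>0$, and
\[
m_i(\theta)\ge cH(c-)>c'H(c-)\ge c'H(c')\ge m_i(\theta').
\]
Hence $\theta>\theta'$, so $b_i$ is increasing on this set. It is bounded there because $b_iH(b_i-)\le1$ and $H(c-)\to1$ as $c\to\infty$. Extend $b_i$ monotonically to $\Theta$. On the null set of types where the interim mean of $t_i$ differs from $m_i$, reset $t_i:=m_i$.

\medskip\noindent\textbf{(ii)} Since $T\ge b_i$, with equality when $t_i>0$, we have for every $c$
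\[
\E[T'\one\{T<c\}]\le\sum_i\E[t_i'\one\{b_i<c\}]=\sum_i\E[t_i\one\{b_i<c\}]=\E[T\one\{T<c\}].
\]
Apply Lemma \ref{lem:test}(ii).

\medskip\noindent\textbf{(iii)} Let $w\in\W$, with associated belief $Q\in\overline\Q$. Since $T$ is bounded,
\[
\R(T)\le\E_Q[T]\le\sum_i\E[t_iw_i(\theta_i)]=\sum_i\int m_iw_i\,dF_i .
\]
For the reverse inequality, fix $Q\in\Q$ with likelihood ratio $q$, and fix $\varepsilon>0$. Write $T=T^\uparrow(U)$ as in (R1) and put $q':=q^\downarrow(U)$. Then $q'$ is the likelihood ratio of a member of $\Q$, and $\E[Tq']\le\E_Q[T]$.

Let $c:=\essinf T+\varepsilon$ and $S:=\max\{T,c\}$. The variable $S$ is increasing in $U$, while $q'$ is decreasing in $U$. So $\E[q'\mid S]=h(S)$ for a decreasing function $h\ge0$. The lowest value $c$ of $S$ has positive probability, so $h(c)<\infty$. Extend $h$ by the constant $h(c)$ on $[0,c]$. Then $h$ is bounded and $h(S)=h(T)$.

Set $w_i:=h\circ b_i$. These functions are bounded and decreasing, and $\min_iw_i=h(T)$ almost surely. For bounded $Z\ge0$, Lemma \ref{lem:test}(i) gives
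\[
\E[Zh(S)]=\E\big[q'\,\E[Z\mid S]\big]\ge\R(\E[Z\mid S])\ge\R(Z).
\]
So $h(T)$ is the likelihood ratio of a member of $\overline\Q$, and $w\in\W$. Finally,
\[
\sum_i\int m_iw_i\,dF_i=\sum_i\E[t_ih(b_i)]=\E[Th(T)]\le\E[Sh(S)]=\E[Sq']\le\E_Q[T]+\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $\mathcal X\subset L^\infty(P)^n$ be the set of allocation rules for which each $\bar x_i$ agrees almost everywhere with an increasing function. Such a rule can be changed on a null set to make each $\bar x_i$ increasing everywhere.\footnote{If exactly one bidder reports an exceptional type, give her the object with the desired interim probability and give the others nothing. If several do, withhold the object.} The set $\mathcal X$ is convex and bounded. It is weak$^*$ closed, because monotonicity can be expressed by inequalities between averages of $\bar x_i$ over intervals. Hence it is weak$^*$ compact. The set $\W$ is convex, because $\overline\Q$ is convex and the minimum is concave.

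For $x\in\mathcal X$, define $m_i$ by \eqref{eq:env}. It is increasing and takes values in $[0,1]$. By Fubini's theorem,
\[
J(x,w):=\sum_i\int m_iw_i\,dF_i=\E\Big[\sum_ix_i\varphi_i^w(\theta_i)\Big].
\]
This function is affine in each argument. It is continuous in $w$ for the supremum norm, and weak$^*$ continuous in $x$ because $\varphi_i^w$ is integrable.

By Lemma \ref{lem:pay}, the highest worst-case revenue with allocation $x$ is $\inf_wJ(x,w)$, and a highest-bid rule attains it. This infimum is upper semicontinuous in $x$, so it has a maximizer in $\mathcal X$. The minimax theorem (Sion, 1958) applies to a separately continuous, separately affine function on two convex sets of which one is compact. It gives
\[
V=\max_{x\in\mathcal X}\inf_{w\in\W}J(x,w)=\inf_{w\in\W}\max_{x\in\mathcal X}J(x,w).
\]

The inner maximum is computed by Myerson's (1981) ironing argument. Let $\Delta_i(\theta_i):=\int_0^{\theta_i}(\varphi_i^w-\bar\varphi_i^w)\,dF_i$. This function is continuous and nonnegative, and it vanishes at $0$ and $1$. Integration by parts gives
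\[
J(x,w)=\E\Big[\sum_ix_i\bar\varphi_i^w\Big]-\sum_i\int\Delta_i\,d\bar x_i\le\E\big[\max\{0,\bar\varphi_1^w,\dots,\bar\varphi_n^w\}\big].
\]
Award the object to the highest positive $\bar\varphi_i^w$, breaking ties uniformly. Then $\bar x_i$ is increasing, and it is constant on each interval where $\Delta_i>0$. So equality holds.
\end{proof}

\section{Proof of Proposition \ref{prop:contam}}\label{app:contam}

\noindent\textbf{Step 1.} \emph{The weights.}

Fix $a\in[r^*,1]$ and put $w_a:=-\Gamma_a'/f$ on $(0,1]$. For $\theta\ge a$ we have $\Gamma_a(\theta)=1-F(\theta)$, so $w_a=1$. For $\theta\le a$,
\[
w_a(\theta)=\frac{\varphi(a)}\theta+\frac{\int_\theta^1\varphi(z\vee a)\,dF(z)}{\theta^2f(\theta)} .
\]
This is decreasing, since $\varphi(z\vee a)\ge0$ and $\theta^2f(\theta)$ is increasing, and it equals $1$ at $\theta=a$. Hence $w_a$ is decreasing and $w_a\ge1$. Also $\int_\theta^1w_a\,dF=\Gamma_a(\theta)$, so Tonelli's theorem gives $\E[w_a(\theta_{(1)})]=K(a)$.

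\medskip\noindent\textbf{Step 2.} \emph{If $\lambda\ge1-\eta$ and $\lambda K(a)\ge1$, then $V\le\lambda\,\E[\varphi(\theta_{(1)}\vee a)]$.}

Take any feasible mechanism. The variable $\lambda w_a(\theta_{(1)})-(1-\eta)$ is nonnegative and has mean at least $\eta$. Therefore
\begin{align}
\R(T)&\le\lambda\,\E[Tw_a(\theta_{(1)})]\le\lambda\sum_i\int m_iw_a\,dF\notag\\
&=\lambda\sum_i\int\big(\bar x_i(\theta)-\bar x_i(0+)\big)\varphi(\theta\vee a)\,dF(\theta)\le\lambda\,\E[\varphi(\theta_{(1)}\vee a)].\label{eq:chain}
\end{align}
The equality uses Tonelli's theorem twice, together with $m_i(\theta)=\int_{(0,\theta]}z\,d\bar x_i(z)$ almost everywhere and $z\Gamma_a(z)=\int_z^1\varphi(\theta\vee a)\,dF(\theta)$.

If $\eta\le\eta_0$, take $a=r^*$ and $\lambda=1-\eta$. The bound is $(1-\eta)$ times Myerson's revenue, which the first-price auction with reserve price $r^*$ attains. This proves (i).

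\medskip\noindent\textbf{Step 3.} \emph{The mechanism in (ii) is feasible.}

Now $\eta>\eta_0$, so $K$ is finite and $a>r^*$. Given $\theta_{(1)}\le a$, the law of $\theta_{(2)}$ is $n(F(a)-F(z))\,dG(z)/F(a)^n$. Hence $0<\tau<a$, and
\[
n\int_0^a\bar x\,dF=\tau\int_0^a\frac{n(F(a)-F(z))}z\,dG(z)=F(a)^n=n\int_0^aG\,dF .
\]
The function $\bar x-G$ starts at zero, increases on $[0,\tau]$, decreases on $[\tau,a]$, and has zero $F$-integral over $[0,a]$. So it is first positive and then negative on that interval. It follows that $\bar x(a)\le G(a)$, so $\bar x$ is increasing with values in $[0,1]$. It also follows that
\[
n\int_z^1\bar x\,dF\le n\int_z^1G\,dF=1-F(z)^n\quad\text{for all }z,
\]
with equality at $z=0$. An increasing function $\Theta\to[0,1]$ that satisfies these inequalities is the common interim allocation of some allocation rule (Matthews, 1984; Border, 1991). Equality at $z=0$ means that the object is sold with probability one.

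The interim payment required by \eqref{eq:env} is $\bar m(\theta)=\int_0^\theta z\,d\bar x(z)$. It equals $\tau G(\theta)$ for $\theta\le a$, and it is at least $\tau G(\theta)$ for $\theta>a$. Charge the highest type $\bar m(\theta_{(1)})/G(\theta_{(1)})$ and charge the others nothing. This mechanism is feasible. It has $T\ge\tau$, with equality when $\theta_{(1)}\le a$.

\medskip\noindent\textbf{Step 4.} \emph{The mechanism is optimal.}

Take $\lambda=1/K(a)$, which is at least $1-\eta$. We check that the three inequalities in \eqref{eq:chain} are tight. For the first, $\lambda w_a(\theta_{(1)})$ has mean one, and it equals $1-\eta$ whenever $T>\tau$. (If $a=1$, then $T$ is constant.) The second is tight because only the highest type pays. For the third, $\bar x(0+)=0$ and
\[
n\int\bar x(\theta)\varphi(\theta\vee a)\,dF(\theta)=\varphi(a)F(a)^n+\int_a^1\varphi\,dF^n=\E[\varphi(\theta_{(1)}\vee a)].
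\]
This gives the formula for $V$.

Each of the four standard auctions has $\essinf T=0$. Its worst-case revenue is thus at most $(1-\eta)\E[\varphi(\theta_{(1)}\vee r^*)]$, which is less than $V$ because $a>r^*$. This proves (ii). Part (iii) is the case $a=1$, in which $T\equiv\tau$. \qed

\section{Proof of Proposition \ref{prop:bidders}}\label{app:bidders}

Fix a type $\theta>0$, with equilibrium bid $c':=b(\theta)$ and equilibrium worst-case payoff $u$. Write $M$ for the highest competing type. For $c\ge0$, define
\[
\pi_c:=\theta\one\{b(M)\le c\}-\min\{c,b(M)\}.
\]
Bidding $c+\varepsilon$ yields at least $\pi_c-\varepsilon$ in every state, so $u\ge\min_{H\in\Q^B}\E_H[\pi_c]$. The payoff $\pi_c$ is bounded and decreasing in $M$. By (R2) with $U=1-G(M)$, the minimum is attained at a belief $H_c$ whose likelihood ratio is an increasing function of $M$. A tie is lost with probability at least $1/2$. Evaluating the equilibrium bid under $H_c$ therefore gives
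\begin{equation}\label{eq:dev}
\E_{H_c}[\pi_c]\le u\le\E_{H_c}[\pi_{c'}]-\tfrac\theta2H_c\{b(M)=c'\}.
\end{equation}

\noindent\textbf{Step 1.} \emph{No interval of types pools at a positive bid.}

Suppose an interval containing $\theta$ pools at $c'>0$. Taking $c=c'$ in \eqref{eq:dev} gives $H_c\{b(M)=c'\}=0$. This event has positive reference probability and the likelihood ratio is increasing, so $H_c\{b(M)\le c'\}=0$. Then $u\le-c'<0$. But bidding zero guarantees a nonnegative payoff, a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{The bound on $b$.}

Let $a:=\sup(\{0\}\cup\{z:b(z)=0\})$. By Step 1, $b$ is strictly increasing on $(a,1]$. Take $a\le z<\theta<1$, and let $c:=b(z)$ if $z>a$ and $c:=0$ if $z=a$. Almost surely,
\[
\pi_{c'}-\pi_c\le\theta\one\{z<M\le\theta\}-(c'-c)\one\{M>\theta\}.
\]
By \eqref{eq:dev} and the monotonicity of the likelihood ratio,
\[
c'-c\le\theta\,\frac{H_c\{z<M\le\theta\}}{H_c\{M>\theta\}}\le\theta\,\frac{G(\theta)-G(z)}{1-G(\theta)} .
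\]
Sum these inequalities over a partition of $[a,\theta]$ and let the mesh tend to zero. This gives
\[
b(\theta)\le\int_a^\theta\frac{z\,dG(z)}{1-G(z)}\le\beta(\theta)\quad\text{for }a<\theta<1.
\]
By monotonicity, $b=0$ on $[0,a)$, and also at $a$ if $a<1$. So the bound holds on $[0,1)$.

Each bidder pays $b(\min\{\theta_i,M_i\})$, so revenue is almost surely no greater than in the war of attrition of Section \ref{sec:four}. Theorem \ref{thm:rank} completes the proof. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Baik, S., Hwang, S.-H., 2021. Auction design with ambiguity: Optimality of the first-price and all-pay auctions. arXiv:2110.08563.

Baik, S., Hwang, S.-H., 2022. Revenue comparisons of auctions with ambiguity averse sellers. arXiv:2211.12669.

Bojko, M., McAfee, P., Paes Leme, R., Sivan, B., Vassilvitskii, S., 2024. Revenue variance minimization: Beyond first price auctions. arXiv:2403.04856.

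Border, K.C., 1991. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59, 1175--1187.

Bose, S., Ozdenoren, E., Pape, A., 2006. Optimal auctions with ambiguity. \emph{Theoretical Economics} 1, 411--438.

Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., Montrucchio, L., 2012. Probabilistic sophistication, second order stochastic dominance and uncertainty aversion. \emph{Journal of Mathematical Economics} 48, 271--283.

Dana, R.-A., 2005. A representation result for concave Schur concave functions. \emph{Mathematical Finance} 15, 613--634.

Es\H{o}, P., Fut\'o, G., 1999. Auction design with a risk averse seller. \emph{Economics Letters} 65, 71--74.

F\"ollmer, H., Schied, A., 2016. \emph{Stochastic Finance}, 4th ed. De Gruyter.

Gilboa, I., Schmeidler, D., 1989. Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.

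Hansen, L.P., Sargent, T.J., 2001. Robust control and model uncertainty. \emph{American Economic Review} 91, 60--66.

Krishna, V., Morgan, J., 1997. An analysis of the war of attrition and the all-pay auction. \emph{Journal of Economic Theory} 72, 343--362.

Lo, K.C., 1998. Sealed bid auctions with uncertainty averse bidders. \emph{Economic Theory} 12, 1--20.

Matthews, S.A., 1984. On the implementability of reduced form auctions. \emph{Econometrica} 52, 1519--1522.

Milgrom, P.R., Weber, R.J., 1982. A theory of auctions and competitive bidding. \emph{Econometrica} 50, 1089--1122.

Myerson, R.B., 1981. Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

Sion, M., 1958. On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

Sundararajan, M., Yan, Q., 2010. Robust mechanisms for risk-averse sellers. arXiv:1002.2477.

Waehrer, K., Harstad, R.M., Rothkopf, M.H., 1998. Auction form preferences of risk-averse bid takers. \emph{RAND Journal of Economics} 29, 179--192.
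}

\end{document}
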